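\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teo:generic}{Theorem~\ref{generic}}
\newtheorem*{teo:main}{Theorem~\ref{main}}
\newtheorem*{teo:stable}{Theorem~\ref{stable}}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
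\newcommand{\Ex}{\Phi\textnormal{-Ex}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}

\title{Generic flat functors and free exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any set $\Phi$ of lex weights, we show that every small category has a generic flat functor into a $\Phi$-exact category. The free $\Phi$-exact completion, in the sense of Tendas, exists precisely when this one functor satisfies a covering condition. The same condition, tested on the Yoneda embedding, characterizes the existence of a free completion with respect to stably flat functors, and we give a countable monoid on which the two tests disagree. The characterizations hold over any locally presentable base, with any weakly sound class in place of the finite limits; this includes the infinitary case.
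\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Carboni--Vitale \cite{CV} and Hu \cite{Hu}, weak finite limits suffice for the construction of free regular and Barr-exact completions. Other completions call for other weakenings of finite completeness, such as multilimits or fc-limits \cite{Kar,Shu}. Tendas \cite{Ten} treats all of these at once by means of the lex colimits of Garner and Lack \cite{GL}. He calls a functor $F\colon\C\to\E$ into a finitely complete category \emph{flat} if, for each finite diagram $H$ in $\C$, the maps
\begin{equation}\label{cones}
FC\longrightarrow\lim FH
\end{equation}
induced by the cones $\Delta C\to H$ form a colimit cocone. Given a class $\Phi$ of lex weights, a \emph{free $\Phi$-exact completion} of $\C$ is a $\Phi$-exact category $\D$ under $\C$ with $\Ex(\D,\E)\simeq\Flat(\C,\E)$ for all $\Phi$-exact $\E$.

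The main result of that paper, \cite[Theorem~3.13]{Ten}, has two parts. The only candidate for $\D$ is the closure $K\colon\C\hookrightarrow\Phi_l\C$ of the representables under finite limits and $\Phi$-lex colimits. This candidate works exactly when the finite limits of representables lie in a certain category $\Phi^\diamond[\C]$. Membership in $\Phi^\diamond[\C]$, however, is a statement about all flat functors into all $\Phi$-exact categories and all $\Phi$-exact functors out of these. Conditions on $\C$ itself are found in \cite{Ten} one class at a time, using duality theorems for accessible categories. The theorem is also confined to finite limits; its infinitary version is left open in \cite[Remark~3.16]{Ten}.

Here we give a criterion, valid for every set $\Phi$, which concerns a single small category built from $\C$ and $\Phi$. The first step is a universal property that needs no hypothesis on $\C$.

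\begin{teo:generic}
Every small $\C$ has a fully faithful flat functor $j\colon\C\to\G$ into a small $\Phi$-exact category such that, for all $\Phi$-exact $\E$, restriction along $j$ is an equivalence
\[\{G\in\Ex(\G,\E)\mid Gj\text{ is flat}\}\simeq\Flat(\C,\E).\]
\end{teo:generic}

A small $\Phi$-exact category carries a Grothendieck topology generated by its $\Phi$-lex colimits \cite{GL}. We call a functor into it \emph{covering} if the families \eqref{cones} are covers; this is flatness relative to a topology, as in Kock \cite{Kock}, Karazeris \cite{Kar} and Shulman \cite{Shu}.

\begin{teo:main}[in part]
The free $\Phi$-exact completion of $\C$ exists if and only if $j\colon\C\to\G$ is covering. In that case $\G\simeq\Phi_l\C$.
\end{teo:main}

The category $\G$ is given by generators and relations, and one would rather test the covering condition on $K$, where everything happens among presheaves. The resulting condition on $\C$ is the natural analogue, for an arbitrary $\Phi$, of having weak finite limits. We determine exactly what it characterizes. Call $F$ \emph{stably flat} if it stays flat after some $\Phi$-exact embedding of $\E$; for a small ordinary $\E$, this means that the colimits \eqref{cones} are stable under pullback.

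\begin{teo:stable}[in part]
The free $\Phi$-exact completion of $\C$ with respect to stably flat functors exists if and only if $K\colon\C\to\Phi_l\C$ is covering.
\end{teo:stable}

The two criteria agree for regular, exact and $\lambda$-coherent categories and for $\lambda$-pretopoi (Proposition~\ref{arity}), but not in general. For coherent categories with generated equivalence relations, Theorem~\ref{counter} gives a countable monoid for which $K$ is covering and $j$ is not. A second class of weights has the same $\Phi_l\C$, with the same topology, and for that class the free completion does exist. So no criterion that looks only at the site $\Phi_l\C$ can replace the one in Theorem~\ref{main}.

\medskip
\noindent\textbf{Outline.} We prove the three theorems above for enriched categories, with finite limits replaced by any weakly sound class. Infinitary completions were known for regular and exact categories \cite{HT}. Section~\ref{sec:flat} introduces flat and covering functors in this generality, Section~\ref{sec:generic} constructs $\G$, and Section~\ref{sec:free} contains the two existence theorems. Section~\ref{sec:examples} deals with ordinary categories and with the counterexample. Two results on localizations are deferred to Appendix~\ref{sec:loc}.

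\section{Flat and covering functors}\label{sec:flat}

Our base is a symmetric monoidal closed category $\V$ whose underlying category $\V_0$ is locally presentable. We use the notation of \cite{Kel} and omit the prefix ``$\V$-''. For a small category $\A$ we write $\P\A=[\A\op,\V]$ and $y\colon\A\to\P\A$ for the Yoneda embedding. Throughout, $\C$ is a small category; its Yoneda embedding is denoted by $Y$.

Fix a set $\Psi$ of weights with small domains. A category or functor is \emph{lex} if it has or preserves $\Psi$-limits.

\begin{Def}
A lex and cocomplete category $\T$ is \emph{small-exact} if $-*D\colon\P\K\to\T$ is lex for every lex $D\colon\K\to\T$ with small domain.
\end{Def}

We assume that $\V$ is small-exact, which is to say that $\Psi$ is \emph{weakly sound} \cite{ABLR,Ten2}. Examples are the $\lambda$-small limits when $\V$ is locally $\lambda$-presentable as a closed category, and the finite products when $\V$ is cartesian closed. It follows that presheaf categories are small-exact, and so are their \emph{localizations}, the reflective subcategories with lex reflector. For finite limits, the definition agrees with that of \cite{Ten} by \cite[Proposition~2.4]{GL}.

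Fix also a set $\Phi$ of \emph{lex weights}, that is, of presheaves on small lex categories. A \emph{$\Phi$-lex colimit} is a colimit $\varphi*D$ with $\varphi\in\Phi$ and $D$ lex. A functor is \emph{$\Phi$-exact} if it is lex and preserves these colimits. An \emph{embedding} is a fully faithful $\Phi$-exact functor into a small-exact category. As in \cite{Ten}, a category is \emph{$\Phi$-exact} if it is lex, has $\Phi$-lex colimits, and admits an embedding. The closure $\Phi_l\C$ of the representables in $\P\C$ under $\Psi$-limits and $\Phi$-lex colimits is small and $\Phi$-exact; we write $K\colon\C\to\Phi_l\C$ for the inclusion.

Let $J\colon\C\to\L$ be the free completion under $\Psi$-limits. The category $\L$ is small, and every $F\colon\C\to\E$ with $\E$ lex has an essentially unique lex extension $\bar F\colon\L\to\E$. The extension of $Y$ is given by $RL=\L(J-,L)$. We denote by $\C_l\subseteq\Phi_l\C$ the full subcategory of the presheaves $RL$.

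\begin{Def}
A functor $F\colon\C\to\E$ into a lex category is \emph{flat} if, for each $L\in\L$, the canonical cylinder $RL\to\E(F-,\bar FL)$ exhibits $\bar FL$ as the colimit $RL*F$. If $\E$ is $\Phi$-exact, $F$ is \emph{stably flat} if $UF$ is flat for some embedding $U$ of $\E$.
\end{Def}

For finite limits, every object of $\L$ is a finite limit of a diagram in $\C$, so flatness is the notion of \cite[Definition~2.1]{Ten}. The second part of the next lemma is proved as in \cite[Proposition~2.12]{Ten}.

\begin{lema}\label{basic}
Let $F\colon\C\to\E$ be a functor into a lex category.
\begin{enumerate}
\item Let $G\colon\E\to\E'$ be lex. If $F$ is flat, then $GF$ is flat exactly when $G$ preserves the colimits $M*F$ for $M\in\C_l$. If $G$ is fully faithful and $GF$ is flat, then $F$ is flat.
\item If $\E$ is small-exact, $F$ is flat if and only if $-*F\colon\P\C\to\E$ is lex.
\end{enumerate}
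\end{lema}
\begin{proof}
(1) holds because $G\bar F$ is the lex extension of $GF$ and fully faithful functors reflect colimits.

(2) If $-*F$ is lex, the comparison $R(-)*F\to\bar F$ is a transformation between lex functors which is invertible on $\C$, and hence is invertible. Conversely, let $F$ be flat. For $X'\in\P\L$ we have
\[X'*\bar F\cong(X'*R)*F\cong(X'J\op)*F.\]
Taking $X'=\Ran_{J\op}X$ shows that $-*F$ is the composite of the lex functors $\Ran_{J\op}$ and $-*\bar F$.
\end{proof}

Thus $Y$ is flat, $K$ is stably flat, and stably flat functors are flat.

Over a general base we use congruences, a term taken from \cite{ABFJ}, in place of topologies. A \emph{congruence} on $\P\A$ is a class of morphisms which contains the isomorphisms, has the two-out-of-three property, and is closed under small colimits and $\Psi$-limits in the category of arrows. The morphisms inverted by a lex cocontinuous functor form a congruence.

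For a small $\Phi$-exact $\E$, let $\W_\E$ be the least congruence on $\P\E$ containing the comparison maps $\varphi*yD\to y(\varphi*D)$ of all $\Phi$-lex colimits. By Proposition~\ref{congruence} there is a localization $a\colon\P\E\to\Sh(\E)$ that inverts exactly $\W_\E$. The functor $ay$ is $\Phi$-exact by construction. If $G\colon\E\to\T$ is $\Phi$-exact and $\T$ is small-exact, then $-*G$ is lex and cocontinuous and inverts the generators, so that
\begin{equation}\label{inverts}
-*G\colon\P\E\to\T\quad\text{inverts }\W_\E.
\end{equation}
Taking $G$ to be an embedding, we see that $yE\cong\T(G-,GE)$ is orthogonal to $\W_\E$. Hence $ay$ is an embedding. For finite limits, this category of sheaves goes back to \cite[Section~7]{GL}; see also \cite{DY}.

\begin{Def}
A functor $F\colon\C\to\E$ into a small $\Phi$-exact category is \emph{covering} if the comparison map $RL*yF\to y\bar FL$ belongs to $\W_\E$ for every $L\in\L$; equivalently, if $ayF$ is flat.
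\end{Def}

\begin{prop}\label{covering}
$F$ is covering if and only if $GF$ is flat for every $\Phi$-exact functor $G\colon\E\to\E'$ into a $\Phi$-exact category. In that case every such $GF$ is stably flat.
\end{prop}
\begin{proof}
Let $F$ be covering and let $U$ be an embedding of $\E'$. By \eqref{inverts}, the functor $-*UG$ inverts the comparison maps, which says that $UGF$ is flat. For the converse take $G=ay$.
\end{proof}

\section{The generic flat functor}\label{sec:generic}

Fix a cardinal $\kappa$ as in Appendix~\ref{sec:loc}, large enough that the weights in $\Phi$ are $\kappa$-small. We call a small lex category $\A$ \emph{$\kappa$-exact} if it has $\kappa$-small colimits and, for every lex $D\colon\K\to\A$ with $\K$ $\kappa$-small, the functor $-*D$ is lex on the category of $\kappa$-small weights in $\P\K$.

\begin{Def}
A \emph{model} $(\A,\E,F)$ consists of:
\begin{enumerate}
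\item a $\kappa$-exact category $\A$ with chosen $\Psi$-limits and $\kappa$-small colimits;
\item a full subcategory $\E\subseteq\A$ closed under the chosen $\Psi$-limits and the chosen $\Phi$-lex colimits;
\item a flat functor $F\colon\C\to\E$.
\end{enumerate}
A morphism of models is a functor $\A\to\A'$ which preserves the choices strictly, maps $\E$ into $\E'$, and takes $F$ to $F'$.
\end{Def}

Note that $F$ is required to be flat in $\E$, not in $\A$.

Models are the structures satisfying an infinitary limit theory. Indeed, a small category is a many-sorted structure, with a sort of objects and, for each $\kappa$-presentable $V$, a sort of maps $V\to\A(A,A')$. The subcategory $\E$ is a unary predicate. Functors and cylinders with a fixed small domain are solutions of systems of equations. The invertibility of a morphism, or of a map between limits of hom-objects, is the unique solvability of such a system. A functor $D$ is lex when certain morphisms have inverses, and these inverses can be included among the variables of a premise. So each of (1)--(3) is a set of axioms of the form $\forall x\,(\alpha(x)\Rightarrow\exists!z\,\beta(x,z))$, with $\alpha$ and $\beta$ conjunctions of atomic formulas. For instance, (3) says that
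\[\A(\bar FL,E)\longrightarrow\P\C(RL,\A(F-,E))\]
is invertible whenever $E\in\E$ and $\bar F\colon\L\to\E$ is a lex extension of $F$.

Consequently the category of models is locally presentable \cite[Theorem~5.30]{AR}. Let $(\A,\G,j)$ be its initial object. It is the term model of the theory: one starts from $\C$ and repeatedly adds the objects, morphisms and equations that the axioms require. The proof below uses a variant of Freyd's gluing argument.

\begin{teo}\label{generic}
The category $\G$ is small and $\Phi$-exact, and $j\colon\C\to\G$ is flat and fully faithful. For every $\Phi$-exact $\E$, restriction along $j$ is an equivalence
\[\{G\in\Ex(\G,\E)\mid Gj\text{ is flat}\}\simeq\Flat(\C,\E).\]
Moreover the nerve $N\colon\G\to\P\C$, $NX=\G(j-,X)$, is $\Phi$-exact.
\end{teo}
\begin{proof}
Proposition~\ref{embedding} gives a fully faithful lex functor from $\A$ to a small-exact category which preserves $\kappa$-small colimits. Its restriction to $\G$ is an embedding, so $\G$ is $\Phi$-exact. If $\G'\subseteq\G$ is a full subcategory containing $j\C$ and closed under $\Psi$-limits and $\Phi$-lex colimits, then $(\A,\G',j)$ is a model, and initiality forces $\G'=\G$. We refer to this by saying that $\C$ \emph{generates} $\G$.

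Let $F\colon\C\to\E$ be flat, and regard $\E$ as a replete subcategory of a small-exact $\T$. Choose a small full subcategory $\A'\subseteq\T$ containing $F\C$ and closed under $\Psi$-limits and $\kappa$-small colimits. With any choice of these, $(\A',\A'\cap\E,F)$ is a model. Initiality gives a lex functor $\hat F\colon\A\to\T$ that preserves $\kappa$-small colimits and restricts to a $\Phi$-exact functor $F^\sharp\colon\G\to\E$ with $F^\sharp j=F$. This proves essential surjectivity. We claim:
\begin{quote}
$(*)$ If $G\colon\G\to\E$ is lex, every $\alpha\colon F\to Gj$ extends to a unique natural transformation $F^\sharp\to G$.
\end{quote}
The objects at which two extensions agree are closed under $\Psi$-limits, since $G$ preserves them, and under $\Phi$-lex colimits, since $F^\sharp$ does. So uniqueness holds because $\C$ generates $\G$.

For existence, extend $G$ to $\tilde G\colon\A\to\T$ by $\tilde GA=\A(-,A)|_\G*G$. This is lex because $\T$ is small-exact. Let $\I$ be the inserter of $\hat F$ and $\tilde G$, whose objects are the pairs $(A,\xi\colon\hat FA\to\tilde GA)$. The projection $\I\to\A$ is conservative, and strictly creates the limits preserved by $\tilde G$ and the colimits preserved by $\hat F$. Hence $\I$ is $\kappa$-exact, with choices lifted from $\A$.

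The full subcategory $\I'\subseteq\I$ lying over $\G$ is the inserter of $F^\sharp,G\colon\G\to\E$. Since $j$ and $F^\sharp j$ are flat, $F^\sharp$ preserves the colimits $M*j$ for $M\in\C_l$. These are therefore created by $\I'\to\G$, and $(j,\alpha)\colon\C\to\I'$ is flat. Thus $(\I,\I',(j,\alpha))$ is a model, and the projection is a morphism of models. By initiality it has a section under $\C$. Such a section is a natural transformation $\hat F\to\tilde G$ extending $\alpha$, and $(*)$ follows.

Now let $G$ be $\Phi$-exact with $F=Gj$ flat. By $(*)$ the identity of $F$ extends to $F^\sharp\to G$, which is invertible since $\C$ generates $\G$. So $(*)$ holds with $G$ in place of $F^\sharp$, and restriction is fully faithful.

Finally, put $P=Y^\sharp\colon\G\to\P\C$. The action of $P$ on homs gives $\pi\colon N\to P$. By $(*)$, the action $Y\to Nj$ of $j$ on homs extends to $\theta\colon P\to N$. The composite $\pi\theta$ extends the identity of $Y$, so is the identity. For each $C$, the composite $\theta\pi$ gives an endomorphism of $\G(jC,-)$ that fixes $1_{jC}$, so it is the identity as well. Hence $N\cong P$ is $\Phi$-exact, and $Nj\cong Y$ says that $j$ is fully faithful.
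\end{proof}

The universal property determines $\G$ up to equivalence, independently of $\kappa$. It comes with an explicit description of some of the hom-objects: by flatness, $\G(\bar jL,X)\cong\P\C(RL,NX)$. In particular $\C_l$ is a full subcategory of $\G$.

\section{Free $\Phi$-exact completions}\label{sec:free}

\begin{Def}
A functor $\C\to\D$ into a $\Phi$-exact category is a \emph{free $\Phi$-exact completion} if restriction along it is an equivalence from $\Ex(\D,\E)$ to $\Flat(\C,\E)$ for every $\Phi$-exact $\E$. It is a \emph{stable free $\Phi$-exact completion} if the same holds with the stably flat functors in place of the flat ones.
\end{Def}

The definition in \cite{Ten} also asks that the functor be fully faithful and that the inverse equivalence be left Kan extension. Both conditions will turn out to be automatic.

\begin{prop}\label{extension}
Let $\E$ be $\Phi$-exact. If $F\colon\C\to\E$ is stably flat, then $\Lan_KF$ exists and is $\Phi$-exact. If $G\colon\Phi_l\C\to\E$ is $\Phi$-exact and $GK$ is stably flat, then $G\cong\Lan_K(GK)$ canonically.
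\end{prop}
\begin{proof}
Choose an embedding $U$ with $UF$ flat. By Lemma~\ref{basic}, $-*UF$ is lex and cocontinuous. So the presheaves that it sends into the essential image of $U$ are closed under $\Psi$-limits and $\Phi$-lex colimits. They include the representables, and hence all of $\Phi_l\C$. Thus $\Lan_KF(X)=X*F$ exists for $X\in\Phi_l\C$, is preserved by $U$, and is $\Phi$-exact in $X$.

For the second claim, the counit $\Lan_K(GK)\to G$ is a transformation between $\Phi$-exact functors. It is invertible on $\C$, and therefore on the closure $\Phi_l\C$.
\end{proof}

\begin{teo}\label{stable}
For a small category $\C$, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ has a stable free $\Phi$-exact completion;
\item $K\colon\C\to\Phi_l\C$ is such a completion, the inverse equivalence being $\Lan_K$;
\item $K$ is covering;
\item restriction along $K$ is an equivalence $\Sh(\Phi_l\C)\simeq\P\C$.
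\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(3)$. By (1), the stably flat functors out of $\C$ are, up to isomorphism, the restrictions of $\Phi$-exact functors. They are therefore closed under composition with $\Phi$-exact functors. Since $K$ is stably flat, so is $ayK$.

$(3)\Rightarrow(2)$. By Proposition~\ref{covering}, every $\Phi$-exact functor out of $\Phi_l\C$ has a stably flat restriction. Now apply Proposition~\ref{extension}. The implication $(2)\Rightarrow(1)$ is trivial.

$(3)\Leftrightarrow(4)$. The restriction functor $K^*\colon\P(\Phi_l\C)\to\P\C$ is the cocontinuous extension of the inclusion $\Phi_l\C\to\P\C$. By \eqref{inverts} it satisfies $K^*\cong K^*a$, so it is cocontinuous on $\Sh(\Phi_l\C)$. It also inverts the maps $M*yK\to yM$ for $M\in\C_l$. If (4) holds, then $a$ inverts these maps too, which is (3).

Conversely assume (3), and put $A=-*ayK\colon\P\C\to\Sh(\Phi_l\C)$. Proposition~\ref{extension} gives $AK^*y\cong ay$, and hence $AK^*\cong a$ by cocontinuity. Also $K^*A\cong1$, since both sides are cocontinuous and agree on representables. This proves (4).
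\end{proof}

Following \cite{Ten}, let $\Phi^\diamond[\C]$ consist of those $X\in\P\C$ such that, for every flat $F$ from $\C$ to a $\Phi$-exact category, the colimit $X*F$ exists and is preserved by all $\Phi$-exact functors between $\Phi$-exact categories. For finite limits, the equivalence of (1)--(4) below is \cite[Theorem~3.13]{Ten}.

\begin{teo}\label{main}
For a small category $\C$, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ has a free $\Phi$-exact completion;
\item $K\colon\C\to\Phi_l\C$ is such a completion, the inverse equivalence being $\Lan_K$;
\item $\Phi^\diamond[\C]=\Phi_l\C$;
\item $\C_l\subseteq\Phi^\diamond[\C]$;
\item the generic flat functor $j\colon\C\to\G$ is covering.
\end{enumerate}
When they hold, $\G\simeq\Phi_l\C$ under $\C$, every flat functor from $\C$ to a $\Phi$-exact category is stably flat, and $K$ is covering.
\end{teo}
\begin{proof}
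We compare each condition with the following one.
\begin{quote}
(P) If $F\colon\C\to\E$ is flat and $G\colon\E\to\E'$ is a $\Phi$-exact functor between $\Phi$-exact categories, then $GF$ is flat.
\end{quote}
By Lemma~\ref{basic}(1), condition (4) is equivalent to (P). By Proposition~\ref{covering}, (P) implies (5). Conversely, every flat $F$ is of the form $F^\sharp j$ by Theorem~\ref{generic}, so (5) implies that $GF=(GF^\sharp)j$ is flat. Condition (1) implies (P), because it identifies the flat functors with the restrictions of $\Phi$-exact ones.

Assume (P). Then flat functors are stably flat, and $GK$ is flat for every $\Phi$-exact $G$. So $K$ is covering, and Proposition~\ref{extension} gives (2), hence (1). For $F$ and $G$ as in (P), the same proposition gives $G\circ\Lan_KF\cong\Lan_K(GF)$. This says that $X*F$ exists and is preserved by $G$ for all $X\in\Phi_l\C$. On the other hand, if $X\in\Phi^\diamond[\C]$, then $X*K$ exists in $\Phi_l\C$ and is preserved by the inclusion into $\P\C$; so $X\cong X*Y$ lies in $\Phi_l\C$. This proves (3), and (3) implies (4).

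Finally, under (P), Theorem~\ref{generic} says that $j$ is a free $\Phi$-exact completion. Such completions are unique up to equivalence, so $\G\simeq\Phi_l\C$.
\end{proof}

\begin{obs}
The proof that (1)--(4) are equivalent works also when $\Phi$ is a proper class. The constructions of $\G$ and $\Sh(\E)$ need $\Phi$ to be a set; for a proper class they have to be carried out in a larger universe.
\end{obs}

\section{Examples}\label{sec:examples}

In this section $\V=\Set$ and $\Psi$ is the class of finite limits.

\subsection{Covering sieves}

Let $\E$ be small and $\Phi$-exact. Then $\W_\E$ consists of the local isomorphisms for a subcanonical topology on $\E$, which we call the \emph{$\Phi$-topology}. To each $\Phi$-lex colimit $X=\varphi*D$ in $\E$ we attach the following families:
\begin{enumerate}
\item[(a)] the coprojections $DA\to X$, indexed by the elements of $\varphi$;
\item[(b)] for each $x\in\varphi A$ and $x'\in\varphi A'$, the maps $DA''\to DA\times_XDA'$ indexed by the elements of the pullback $yA\times_\varphi yA'$ of $x$ and $x'$.
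\end{enumerate}
The map $\varphi*yD\to yX$ is locally surjective exactly when (a) covers. Since $-*yD$ preserves pullbacks, it is locally injective exactly when all the families (b) cover. So these families generate the $\Phi$-topology. This is the description by postulated colimits \cite{Kock}, \cite[Section~6]{GL}.

\begin{prop}\label{sieves}
A functor $F\colon\C\to\E$ is covering if and only if the families \eqref{cones} are covers for the $\Phi$-topology. It is stably flat if and only if they are stably effective-epimorphic. In both cases it is enough to let $H$ be empty, a pair of objects, or a parallel pair.
\end{prop}
\begin{proof}
For a flat functor, all the families \eqref{cones} are jointly epimorphic. Conversely, a functor into a Grothendieck topos is flat as soon as the three kinds of family named above are jointly epimorphic \cite[Theorem~VII.9.1]{MM}. Applying this to $ayF$ gives the first claim.

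If $UF$ is flat for an embedding $U\colon\E\to\T$, then the families are jointly epimorphic in $\T$, which is an $\infty$-pretopos \cite[Proposition~2.5]{GL}. They are thus stably effective-epimorphic in $\T$, and so in $\E$. Conversely, stably effective-epimorphic families are covers for the canonical topology. This contains the $\Phi$-topology, so its category of sheaves provides an embedding that makes $F$ flat.
\end{proof}

\subsection{Prelimits and $\lambda$-ary classes}

Let $\lambda$ be an infinite regular cardinal. We say that $\Phi$ is \emph{$\lambda$-ary} if:
\begin{enumerate}
\item[(i)] in $\Phi$-exact categories, families of fewer than $\lambda$ maps with a common codomain have joint images, which $\Phi$-exact functors preserve;
\item[(ii)] each $\varphi\in\Phi$, and each pullback $yA\times_\varphi yA'$, is generated by fewer than $\lambda$ elements.
\end{enumerate}
The classes for $\lambda$-coherent categories and for $\lambda$-pretopoi are $\lambda$-ary. Reading ``exactly one'' for ``fewer than $\lambda$'', here and below, gives the \emph{unary} classes, among them those for regular and Barr-exact categories.

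Condition (3) below is the existence of Shulman's finite $\lambda$-prelimits \cite{Shu}. For regular categories, exact categories and pretopoi, $(1)\Leftrightarrow(3)$ is in \cite[Section~4]{Ten}.

\begin{prop}\label{arity}
If $\Phi$ is $\lambda$-ary, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ has a free $\Phi$-exact completion;
\item $K$ is covering;
\item every finite limit of representables is generated by fewer than $\lambda$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$ is part of Theorem~\ref{main}.

$(2)\Rightarrow(3)$. Consider the sieves in $\Phi_l\C$ that contain a jointly surjective family of fewer than $\lambda$ maps. They form a topology, which contains the families (a) and (b) by (ii). So $\lim YH$ is covered by fewer than $\lambda$ maps, each factoring through a representable.

$(3)\Rightarrow(1)$. Let $F\colon\C\to\E$ be flat, with $\E$ small. The generators of $\lim YH$ give maps $FC_i\to\lim FH$. The whole colimit cocone \eqref{cones} factors through their joint image, which is therefore all of $\lim FH$. By (i), $ay$ preserves this joint image, so the family is a cover. Hence $F$ is covering. Now take $F=j$ in Theorem~\ref{main}.
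\end{proof}

In the examples of \cite{Ten}, existence is detected by the $\Set$-valued flat functors. This cannot be done in general.

\begin{es}
Let $\Phi$ consist of the weights for joint images of countable families, and let $\C$ be a group of cardinality $\aleph_1$. Since $Y\times Y$ is a coproduct of $\aleph_1$ copies of $Y$, there is no free completion, stable or not.

Nevertheless $\Ex(\Phi_l\C,\Set)\simeq\Flat(\C,\Set)$. By Proposition~\ref{extension}, it suffices to show that $GY$ is a torsor for each $\Phi$-exact $G\colon\Phi_l\C\to\Set$. As $G$ preserves images and the empty object, $GY$ is nonempty and the action is free. For each subset $S$ of the group, the corresponding summand $S\cdot Y\subseteq Y\times Y$ is an equalizer of two maps to $Y$, so lies in $\Phi_l\C$. Given $z\in GY\times GY$, the sets $S$ with $z\in G(S\cdot Y)$ form a countably complete ultrafilter. This is principal because $\aleph_1$ is not measurable, so the action is transitive.
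\end{es}

\subsection{Generated equivalence relations}

Let $\Phi_\eq$ consist of the weights for joint images of finite families, together with the weight for the equivalence relation generated by a parallel pair $A\rightrightarrows X$. The latter is the corresponding subobject of $y(X\times X)$, over the free lex category on a parallel pair. Let $\Phi_\sigma$ consist of the weights for joint images of countable families.

\begin{teo}\label{counter}
There is a countable monoid $\C$ such that:
\begin{enumerate}
\item $K$ is covering for $\Phi_\eq$, so that $\C$ has a stable free $\Phi_\eq$-exact completion;
\item $\C$ has no free $\Phi_\eq$-exact completion;
\item $\C$ has a free $\Phi_\sigma$-exact completion, although $(\Phi_\sigma)_l\C=(\Phi_\eq)_l\C$ and the two classes induce the same topology on this category.
\end{enumerate}
\end{teo}

Let $B$ be the countable atomless Boolean algebra. Our monoid $\C$ consists of the unary lattice polynomials with coefficients in $B$, that is, of the maps $p\colon B\to B$ satisfying
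\begin{equation}\label{unary}
p(x)=p(0)\vee(p(1)\wedge x).
\end{equation}
Presheaves are right $\C$-sets, and $Y$ is $\C$ acting by precomposition. We identify $B$ with the constant maps, which are the fixed points of $Y$. Every lattice polynomial $B^n\to B$ induces a morphism $Y^n\to Y$.

We shall use twice the following observation. Take finitely many elements of $\C$, and let $e$ be an atom of the finite subalgebra generated by their coefficients. Then each of them acts on the factor $[0,e]$ of $B$ as the identity or as one of the constants $0$ and $e$.

\begin{lema}\label{poly}
If $M\subseteq Y^n$ is a finite limit of representables, every morphism $M\to Y$ is induced by a lattice polynomial. The presheaf $Y\times Y$ is not finitely generated.
\end{lema}
\begin{proof}
A morphism $f\colon M\to Y$ takes constants to constants, and satisfies $f(z)(x)=f(z(x))$ for $z\in M$ and $x\in B$. So it is determined by its values on constants. If $M=Y^n$, the resulting function $B^n\to B$ lies in $\C$ as a function of each variable separately. Expanding it by \eqref{unary}, one variable at a time, shows that it is a lattice polynomial.

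In general $M$ is defined by finitely many equations $u\circ z_i=z_k$ with $u\in\C$, and we may assume that it is nonempty. Decompose $B$ as a product of factors $[0,e]$, using the atoms of the subalgebra generated by the coefficients. On each factor, the equations only identify certain coordinates with each other or with constants. So the set of solutions in $[0,e]^n$ has a retraction whose components are coordinates or constants. Taking the join over all $e$ gives a retraction $\rho\colon Y^n\to M$ whose components are lattice polynomials. Then $f$ is the restriction of $f\rho$, which is a lattice polynomial.

Finally, take finitely many elements of $Y\times Y$, an atom $e$ for their coefficients, and some $d$ with $0<d<e$. A constant pair $(c,c')$ in the subobject they generate is the value of one of them at some $x\in B$. Hence both $c\wedge e$ and $c'\wedge e$ lie in $\{0,e,x\wedge e\}$. This fails for the pair $(d,e\wedge\neg d)$.
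\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $\Phi=\Phi_\eq$.

(1) The presheaf
\[E=\{(p,q)\in Y\times Y\mid p\wedge q=0,\ p\vee q=1\}\]
is an equalizer of two maps $Y^2\to Y^2$, so lies in $\Phi_l\C$. If $(p,q)\in E$, then $p$ and $q=\neg p$ are both monotone, hence constant. Thus $E$ is a countably infinite set with trivial action. Enumerate it as $(e_m)_{m\in\mathbb Z}$, and let $s$ be the automorphism $e_m\mapsto e_{m+1}$.

The equivalence relation generated by $1,s\colon E\rightrightarrows E$ is $E\times E$. The functor $G=ay\colon\Phi_l\C\to\Sh(\Phi_l\C)$ preserves this, so $GE\times GE$ is the union of the graphs of the maps $Gs^m$. Pulling back along $(Ge_0,1)$, we find that the points $Ge_m\colon1\to GE$ are jointly epimorphic.

Let $X$ be a nonempty subobject of some $Y^n$, and list its elements as $(z_m)_{m\in\mathbb Z}$. Then $X$ is the image of the morphism
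\[E\times Y\longrightarrow Y^n,\qquad(e_m,p)\longmapsto z_m\circ p.\]
So $X\in\Phi_l\C$, and since $G$ preserves images and products, the maps $Gz_m\colon GY\to GX$ are jointly epimorphic. The empty subobject is the joint image of the empty family, so it lies in $\Phi_l\C$ and $G$ sends it to $0$. This applies to all finite limits of representables, and $K$ is covering by Proposition~\ref{sieves}.

(2) We construct a flat functor that is not covering. The automorphisms of $B$ act on $\C$ through the coefficients, and so act on each $Y^n\subseteq B^{2n}$. Call a subset of $Y^n$ \emph{definable} if it is invariant under the pointwise stabilizer of some finite subset of $B$. Such a stabilizer has finitely many orbits on $Y^n$, because isomorphisms between finite subalgebras of $B$ extend to automorphisms.

Let $\E$ be the non-full subcategory of $\P\C$ whose objects are the definable subobjects of the $Y^n$, and whose morphisms are those with definable graph. Finite limits, images and finite unions of definable data are definable, and so are the induced maps. Hence $\E$ is a coherent category, with this structure computed in $\P\C$. Let $U\colon\E\to\T$ be the Yoneda embedding into the topos of sheaves for the finite jointly surjective families. It is fully faithful and coherent.

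Given a parallel pair in $\E$, let $S$ be the reflexive and symmetric relation that it generates. The composites $S\subseteq S^2\subseteq\cdots$ are all invariant under one stabilizer, so the chain is eventually equal to some $S^m$. As $U$ preserves composites of relations, $US^m$ is the equivalence relation generated by the pair in $\T$. Therefore $\E$ is $\Phi$-exact and $U$ is an embedding.

The Yoneda embedding of $\C$ factors through a functor $F\colon\C\to\E$. Let $M$ be a finite limit of representables and let $X\in\E$. By Lemma~\ref{poly}, every morphism of presheaves $M\to X$ is definable. In particular $\E(F-,X)\cong X$, and so
\[\E(M,X)=\P\C(M,X)\cong\P\C(M,\E(F-,X)).\]
Thus $F$ is flat. If $UF$ were flat, the maps $Y\to Y\times Y$ would generate a covering sieve for the topology defining $\T$. Then finitely many of them would be jointly surjective, contrary to Lemma~\ref{poly}. So condition (P) in the proof of Theorem~\ref{main} fails.

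(3) The class $\Phi_\sigma$ is $\aleph_1$-ary and $\C$ is countable, so the completion exists by Proposition~\ref{arity}. The presheaves that embed in some $Y^n$ are closed under finite limits and subobjects, and hence under the colimits of both classes. Each of them lies in $(\Phi_\eq)_l\C$ by the proof of (1), and in $(\Phi_\sigma)_l\C$ because it is countable. So the two closures coincide. By Theorem~\ref{stable}(4), the local isomorphisms of either topology are the maps inverted by $K^*$.
\end{proof}

\begin{obs}
The presheaf $E$ has uncountably many morphisms to $Y$, so by Lemma~\ref{poly} it does not lie in $\C_l$. Hence $\C_l$ need not be closed under finite limits, which answers a question raised after \cite[Definition~2.7]{Ten}.
\end{obs}

\begin{obs}
We do not know whether the conditions ``$j$ is covering'' and ``$K$ is covering'' agree for the classes of \cite{GL} that describe adhesive categories and reflexive coequalizers.
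\end{obs}

\appendix

\section{Localizations}\label{sec:loc}

A category is \emph{$\kappa$-small} if it has fewer than $\kappa$ objects and its hom-objects are $\kappa$-presentable. A weight is \emph{$\kappa$-small} if its domain is $\kappa$-small and its values are $\kappa$-presentable. We use regular cardinals $\kappa$ with the following properties:
\begin{enumerate}
\item[(i)] $\V$ is locally $\kappa$-presentable as a closed category, and the weights in $\Psi$ are $\kappa$-small;
\item[(ii)] the $\kappa$-presentable objects of $\V$ are closed under $\Psi$-limits;
\item[(iii)] every small lex category is a $\kappa$-filtered colimit of $\kappa$-small lex categories, with lex coprojections.
\end{enumerate}
Under (i), $\kappa$-small limits commute with $\kappa$-filtered colimits in $\V$, and the $\kappa$-presentable presheaves on a $\kappa$-small category are the $\kappa$-small weights \cite{Kel2}.

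Such cardinals exist and can be taken arbitrarily large. Property (i) holds for all large $\kappa$ \cite{KL}. For the others we use the uniformization theorem \cite[Theorem~2.19]{AR}: given a set of accessible functors, there are arbitrarily large $\kappa$ for which all of them preserve $\kappa$-filtered colimits and $\kappa$-presentable objects. For (ii), apply it to the $\Psi$-limit functors into $\V_0$. For (iii), apply it to the forgetful functor to $\V$-graphs from the locally presentable category of small lex categories with chosen limits, noting that $\kappa$-presentable $\V$-graphs are $\kappa$-small.

For finite limits, results like the next one are in the appendix of \cite{GL} and, for $\infty$-topoi, in \cite{ABFJ}. Our reflector is a form of the plus-construction; compare \cite{AL}. It is reached in a single step. This matters, since a transfinite iteration would pass through colimits that need not commute with $\Psi$-limits.

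\begin{prop}\label{congruence}
Let $\A$ be small, and let $\W$ be the congruence on $\P\A$ generated by a set of morphisms. Then $\W$ is the class of morphisms inverted by a localization of $\P\A$.
\end{prop}
\begin{proof}
Choose $\kappa$ such that $\A$ is $\kappa$-small and the generating morphisms have $\kappa$-presentable domains and codomains. Let $\S$ be the full subcategory of the category of arrows spanned by all members of $\W$ with $\kappa$-presentable domain and codomain. It is essentially small, and closed under $\Psi$-limits and $\kappa$-small colimits. Write $d,c\colon\S\to\P\A$ for the domain and codomain functors, and define
\[w_X=\P\A(d-,X)\in\P\S,\qquad TX=w_X*c.\]
The functor $T$ is lex, because $c$ is lex and $\P\A$ is small-exact. Since $\P\A(yA,d-)\cong\S(1_{yA},-)$, the Yoneda lemma gives
\[(w_X*d)(A)\cong w_X(1_{yA})\cong XA.\]
So the transformation $d\to c$ induces a natural map $\eta_X\colon X\to TX$. It is a colimit of members of $\S$, and therefore lies in $\W$.

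We show that $TX$ is orthogonal to $\S$. The ordinary category of pairs $(s\in\S,\ x\colon ds\to X)$ has $\kappa$-small colimits, so is $\kappa$-filtered. The weight $w_X$ is the colimit of the representables $\S(-,s)$ over this category. To check this, apply $\V_0(V,-)$ for a $\kappa$-presentable $V$ and use the copowers of $\S$. Hence $TX\cong\colim_{(s,x)}cs$.

Let $t\colon A\to A'$ be in $\S$ and let $f\colon A\to TX$. Factor $f$ through the coprojection at some $(s,x)$, and let $t'$ be the pushout of $t$ along $A\to cs$. Then $t's\in\S$, and $(1,t')$ is a morphism $(s,x)\to(t's,x)$. So the coprojection factors through $t'$, and $f$ extends along $t$. The extension is unique, because the codiagonal of $t$ is also in $\S$. As $\S$ is closed under copowers by $\kappa$-presentable objects, it follows that $\P\A(t,TX)$ is invertible.

Every object orthogonal to $\S$ is orthogonal to the colimit $\eta_X$. Thus $T$ is a lex reflector onto these objects. The maps that it inverts form a congruence containing $\S$, and hence containing $\W$. Conversely, if $Tf$ is invertible, then $f\in\W$ by the naturality of $\eta$ and the two-out-of-three property.
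\end{proof}

\begin{prop}\label{embedding}
Every $\kappa$-exact category $\A$ has a fully faithful lex functor into a small-exact category which preserves $\kappa$-small colimits.
\end{prop}
\begin{proof}
Let $\T\subseteq\P\A$ consist of the presheaves that take $\kappa$-small colimits to limits. It is reflective and closed under $\kappa$-filtered colimits, so these commute with $\Psi$-limits in $\T$. The Yoneda embedding $\iota\colon\A\to\T$ preserves limits and $\kappa$-small colimits. It remains to prove that the reflector $-*\iota$ is lex.

Write $\A=\colim_i\K_i$ as in (iii), with coprojections $u_i$. Since $\P\A\cong\lim_i\P\K_i$, we have
\[X*\iota\cong\colim_i\,(Xu_i\op)*\iota u_i\]
naturally in $X$. It is therefore enough to show that each functor $-*\iota u_i\colon\P\K_i\to\T$ is lex.

This functor is cocontinuous, and it is lex on the $\kappa$-small weights because $\A$ is $\kappa$-exact. Let $\D$ be the domain of a weight in $\Psi$. The category $\D\otimes\K_i\op$ is $\kappa$-small, so every diagram $\D\to\P\K_i$ is a $\kappa$-filtered colimit of diagrams of $\kappa$-small weights. As $\Psi$-limits commute with $\kappa$-filtered colimits in both $\P\K_i$ and $\T$, the functor is lex.
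\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLR} J.~Ad\'amek, F.~Borceux, S.~Lack and J.~Rosick\'y, A classification of accessible categories, \emph{J. Pure Appl. Algebra} 175 (2002).

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, Left-exact localizations of $\infty$-topoi I: Higher sheaves, arXiv:2101.02791.

\bibitem{AL} M.~Anel and C.~Leena Subramaniam, Small object arguments, plus-construction, and left-exact localizations, arXiv:2004.00731.

\bibitem{CV} A.~Carboni and E.~M.~Vitale, Regular and exact completions, \emph{J. Pure Appl. Algebra} 125 (1998).

\bibitem{DY} I.~Di Liberti and L.~Ye, Logic and concepts in the 2-category of topoi, arXiv:2504.16690.

\bibitem{GL} R.~Garner and S.~Lack, Lex colimits, \emph{J. Pure Appl. Algebra} 216 (2012).

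\bibitem{Hu} H.~Hu, Flat functors and free exact categories, \emph{J. Austral. Math. Soc. Ser.~A} 60 (1996).

\bibitem{HT} H.~Hu and W.~Tholen, A note on free regular and exact completions and their infinitary generalizations, \emph{Theory Appl. Categ.} 2 (1996).

\bibitem{Kar} P.~Karazeris, Notions of flatness relative to a Grothendieck topology, \emph{Theory Appl. Categ.} 12 (2004), 225--236.

\bibitem{Kel} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

\bibitem{Kel2} G.~M.~Kelly, Structures defined by finite limits in the enriched context I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982).

\bibitem{KL} G.~M.~Kelly and S.~Lack, $\V$-Cat is locally presentable or locally bounded if $\V$ is so, \emph{Theory Appl. Categ.} 8 (2001).

\bibitem{Kock} A.~Kock, Postulated colimits and left exactness of Kan extensions, preprint, Aarhus University, 1989.

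\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{Shu} M.~Shulman, Exact completions and small sheaves, \emph{Theory Appl. Categ.} 27 (2012), 97--173.

\bibitem{Ten} G.~Tendas, Flatness, weakly lex colimits, and free exact completions, \emph{Ann. Mat. Pura Appl.} 203 (2024), 823--856. Numbering as in arXiv:2304.09000.

\bibitem{Ten2} G.~Tendas, More on soundness in the enriched context, arXiv:2409.00389.

\end{thebibliography}

\end{document}
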